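\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Ancient Solutions on Bundles and Trees]{Ancient Solutions on Bundles over Arbitrary Products of Quaternionic K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ancient Ricci flows of connection type on the $\SO(3)^m/\Delta\SO(3)$ bundle over a product of $m$ arbitrary positive quaternionic K\"ahler manifolds. Each tree with $m$ labelled leaves defines a class of metrics preserved by the flow, and we determine all ancient solutions in these classes. For $m\ge3$ each tree carries exactly $2^m$ Einstein metrics. The solutions emanating from them form spheres of explicit dimension, up to $3m-5$, and have positive Ricci curvature at all times. For $m\le4$ this classifies all ancient solutions of connection type. For large prime $m$ we show that others can exist.
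\end{abstract}

\maketitle

\section{\bf Introduction}

Singularities of the Ricci flow are modelled on ancient solutions, and many of the known compact examples live on fibre bundles, where the flow reduces to ordinary differential equations. Bakas, Kong, and Ni \cite{BKN12} found such examples on the principal $\SO(3)$ bundle over a compact quaternionic K\"ahler (QK) manifold. Lu and Wang \cite{LW16} passed to products of QK manifolds, and it is their work that we extend.

Let $M_k^{4n_k}$, $1\le k\le m$, be compact QK manifolds of positive scalar curvature, with the usual convention when $n_k=1$, and let $P_k\to M_k$ be their principal $\SO(3)$ bundles. Then
$$\bar P=(P_1\times\cdots\times P_m)/\Delta\SO(3)$$
fibres over $M_1\times\cdots\times M_m$ with fibre $F=\SO(3)^m/\Delta\SO(3)$. A metric of \emph{connection type} on $\bar P$ is built from the natural connection, a constant multiple of the metric of each $M_k$, and an arbitrary invariant metric on $F$.

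Lu and Wang use the normal homogeneous metrics on $F$. For $m=2$ their Main Theorem gives a $1$-parameter family of ancient solutions and two further ones, emanating from the two Einstein metrics of M.~Wang \cite{Wa92}. These solutions have positive Ricci curvature near $t=-\infty$. For $m\ge3$ they assume $n_1=\cdots=n_m$ and obtain two families, with $2m-2$ and $m-2$ parameters. We remove the restrictions on $m$, on the $n_k$, and on the fibre metric, and we ask for all ancient solutions.

By a \emph{tree} we mean a finite tree whose leaves are labelled $1,\dots,m$ and whose other vertices, called \emph{inner}, have degree at least $3$. Let $i(T)\le m-3$ be the number of edges of $T$ joining two inner vertices. In \S\ref{trees} we attach to $T$ a class of connection type metrics, said to be of \emph{type $T$}, or of \emph{tree type} if $T$ is not specified. The star, which has one inner vertex, gives the metrics of \cite{LW16}.

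\vskip .3cm
\noindent{\bf Main Theorem.} {\em Let $m\ge2$, and let $M_1,\dots,M_m$ be arbitrary.

\smallskip
\noindent{\rm(i)} Every ancient solution $\bar g(t)$ of connection type is of type I as $t\to-\infty$ and is $\kappa$-noncollapsed at all scales for some $\kappa>0$. The metrics $|t|^{-1}\bar g(t)$ converge smoothly to an Einstein metric of connection type.

\smallskip
\noindent{\rm(ii)} Let $m\ge3$. For each tree $T$ there are, up to scaling, exactly $2^m$ Einstein metrics $g_{T,I}$ of type $T$, indexed by the subsets $I\subset\{1,\dots,m\}$. Modulo time translation and parabolic rescaling, the non-Einstein ancient solutions of connection type with backwards limit $g_{T,I}$ form a sphere of dimension
$$2m-2+i(T)-|I|.$$
They are of type $T$ and have positive Ricci curvature at all times. Every non-Einstein ancient solution which is of tree type at some time is among them.

\smallskip
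\noindent{\rm(iii)} For $m=3$ and $m=4$ all ancient solutions of connection type are of tree type. In particular there are exactly $8$, respectively $64$, Einstein metrics of connection type up to scaling. For $m=2$ the only non-Einstein ancient solutions of connection type are those of \cite{LW16}, and they have positive Ricci curvature at all times.

\smallskip
\noindent{\rm(iv)} If $m$ is a sufficiently large prime and $n_1=\cdots=n_m$ is sufficiently large in terms of $m$, then $\bar P$ has an Einstein metric of connection type, and hence an ancient solution, which is not of tree type.}
\vskip .2cm

Here metrics are counted as tensors on $\bar P$, not up to isometry. Applied to the star, part (ii) classifies the ancient solutions in the family studied in \cite{LW16} for every $m\ge3$ and all $n_k$. The metrics $g^-$ and $g^+$ of \cite[\S5]{LW16} correspond to $I=\emptyset$ and $I=\{1,\dots,m\}$, so the list in \cite[Lemma 5.1]{LW16} omits $2^m-2$ Einstein points. Each of the $(2m-5)!!$ trivalent trees gives a family with $3m-5$ parameters.

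Part (iv) shows that (iii) does not extend to all $m$. We do not classify the Einstein metrics outside the tree classes for $m\ge5$, and we do not know the least $m$ for which one exists.

For homogeneous $\bar P$, part (i) is essentially contained in the work of B\"ohm, Lafuente, and Simon \cite{BLS19}, and our proof uses their Gap Theorem. The ancient flows emanating from a given compact shrinker have been parametrized by Choi and Lai and by Li; see \cite{Li26} and the references there. That theory takes the shrinker and its spectrum as given, whereas our task is to find all the Einstein metrics and their indices. The fibre $F$ is a Ledger--Obata space. Its own invariant Einstein metrics were classified for $m=4$ in \cite{CNN17}, and the stability of the standard one is studied in \cite{GL23}. Einstein metrics on related homogeneous spaces appear in \cite{LaW24}.

Technically, the main point is to view a fibre metric as the response matrix of an electrical network. For a tree, the proportions in which a current divides at the vertices are good coordinates. In these coordinates a single inequality gives both the uniqueness and the index of each Einstein metric.

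In \S\ref{ode} we derive the ODEs and show that the tree classes are preserved. In \S\ref{einstein} we find the Einstein metrics of tree type and linearize the flow at them. Parts (i)--(iii) are proved in \S\ref{ancient}, and part (iv) in \S\ref{cyclic}.

\section{\bf Ricci flow on fibre bundles over products of QK manifolds}\label{ode}

\subsection{Ricci flow on $\bar P$: an ODE system}

Scale the metric $g_k$ of $M_k$ so that $\Rc_{g_k}=(n_k+2)g_k$, and let $B(U,U')=-\tr(UU')$ on $\so(3)$. Write $\ee_k$ for the standard basis of $\R^m$, $\one_A=\sum_{k\in A}\ee_k$, and $\one=(1,\dots,1)^T$. Vectors in $\R^m$ are multiplied entrywise, and $\circ$ denotes the entrywise product of matrices.

The Lie algebra of $\SO(3)^m$ is $\so(3)\otimes\R^m$. The invariant metrics on $F$ are the forms $B\otimes L$, where $L$ is a positive semidefinite matrix with kernel $\R\one$. We write their Ricci tensors as $B\otimes\Rc_L$. A connection type metric is a pair $(L,b)$, the metric on the base being $\sum b_kg_k$.

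The connection is Yang--Mills, so the Ricci tensor has no mixed terms. The curvature form coming from $P_k$ is supported on $TM_k$ and takes values in $\so(3)\otimes\ee_k$. By O'Neill's formulas it therefore contributes the same terms as on $P_k$ itself (see \cite[9.36]{Be87} and \cite[\S2.2]{LW16}). With $\tau=-t$ and $'=d/d\tau$, the Ricci flow becomes
\begin{equation}\label{flow}
L'=2\Rc_L+\sum_kc_k(L\ee_k)(L\ee_k)^T,\qquad b_k'=2(n_k+2)-\frac{6L_{kk}}{b_k},
\end{equation}
where $c_k=4n_k/b_k^2$.

Let $V=\{\phi\in\R^m:\sum\phi_k=0\}$, the dual of $\R^m/\R\one$, and let $G$ be the inner product on $V$ dual to $L$. For $\nu\in\R^m$ with $\sum\nu_k=1$, let $G^\nu$ be the symmetric matrix which represents $G$ on $V$ and satisfies $G^\nu\nu=0$. Then $LG^\nu=\Id-\nu\one^T$.

\begin{lemma}
The scalar curvature of $F$ and, on $\nu^\perp$, its Ricci tensor are
\begin{align}
S_F&=\tfrac32\tr G^\nu-\tfrac34\textstyle\sum_{k,l}L_{kl}(G^\nu_{kl})^2,\label{scal}\\
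2\Rc_L&=\Id-L\circ G^\nu+\tfrac12L(G^\nu\circ G^\nu)L.\label{ric}
\end{align}
Hence the first equation in \eqref{flow} is the identity of quadratic forms on $V$
\begin{equation}\label{Gflow}
-G'=\Phi(G)+\sum_kc_k\phi_k^2,\quad \Phi(G)=\tfrac12G^\nu\circ G^\nu+G^\nu(\Id-L\circ G^\nu)G^\nu.
\end{equation}
\end{lemma}

\begin{proof}
Use the reductive complement $\so(3)\otimes\nu^\perp$ in \cite[7.39]{Be87}. If $\zeta_i$ is an $L$-orthonormal basis of $\nu^\perp$, then $G^\nu=\sum\zeta_i\zeta_i^T$. A $B$-orthonormal basis of $\so(3)$ has $\sum_{a,b}|[U_a,U_b]|^2=3$. So $S_F=\frac32\sum|\zeta_i|^2-\frac34\sum L(\zeta_i\zeta_j,\zeta_i\zeta_j)$, which is \eqref{scal}. The first variation of the scalar curvature is $\delta S_F=3\tr(\Rc_L\,\delta G^\nu)$, and $\delta L=-L\,\delta G^\nu L$. Differentiating \eqref{scal} gives \eqref{ric}, and \eqref{Gflow} follows.
\end{proof}

\subsection{Metrics of tree type}\label{trees}

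Let $m\ge3$ and fix a tree $T$. An edge is \emph{inner} if both of its ends are inner, and the edge ending at the leaf $k$ is also denoted by $k$. For an edge $e$ let $A_e$ be the set of leaves on one side of it, and put $\phi(A)=\sum_{k\in A}\phi_k$. Let $\cG_T$ be the space of quadratic forms
$$G(\phi,\phi)=\sum_er_e\,\phi(A_e)^2,\qquad r_e\in\R,$$
on $V$. The metric $(L,b)$ is of \emph{type $T$} if $G$ has this form with all $r_e>0$. In that case the value of $G$ on $\ee_k-\ee_l$ is the distance from $k$ to $l$ for the edge lengths $r_e$. These distances determine $T$ and the $r_e$ \cite{Bu71}, and so $\dim\cG_T=m+i(T)$. For the star, $G$ is dual to the normal metric induced by $\bigoplus r_k^{-1}B$.

Fix a metric of type $T$ and regard the $r_e$ as resistances. Then $L$ maps potentials at the leaves to the currents entering there. Now ground all the leaves. Let $\Gamma_{uv}$ be the potential at $v$ when a unit current enters at the inner vertex $u$. Put $\Gamma_u=\Gamma_{uu}$, and let $\nu^u\in\R^m$ be the distribution in which this current leaves.

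A \emph{flag} $(u,e)$ is an inner vertex together with an edge at it. It determines a branch of $T$, with leaf set $A_{u,e}$. Let $R_{u,e}$ be the resistance from $u$ to the ground through this branch, and $\mu_{u,e}$ the exit distribution of a unit current sent through it. The numbers $x_{u,e}=\Gamma_u/R_{u,e}$ satisfy
$$\sum_ex_{u,e}=1,\qquad \nu^u=\sum_ex_{u,e}\,\mu_{u,e}.$$

Let $D^u_{kl}$ be the length of the common part of the paths from $u$ to $k$ and to $l$. The matrix $D^u$ represents $G$ on $V$, and $D^u\mu_{u,e}=R_{u,e}\one_{A_{u,e}}$. Hence $G^u:=G^{\nu^u}$ equals $D^u-\Gamma_u\one\one^T$. Put
$$V_u=\Big\{\sum_ez_e\mu_{u,e}:\ \sum_ez_e=0\Big\}.$$
For $\phi\in V_u$ the vector $\zeta=G^u\phi=\sum z_eR_{u,e}\one_{A_{u,e}}$ is constant on each branch at $u$, and $\nu^u\zeta=\Gamma_u\phi$. Since $G^u_{kl}=-\Gamma_u$ when $k,l$ lie in different branches,
$$((L\circ G^u)\zeta)_k=\zeta_k(LG^u)_{kk}-\Gamma_u\sum_lL_{kl}(\zeta_l-\zeta_k)=\zeta_k-2\Gamma_u\phi_k.$$
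Thus for $\phi\in V_u$ and $\psi\in V$ we have
\begin{gather}
(\Id-L\circ G^u)G^u\phi=2\Gamma_u\phi,\label{key1}\\
\Phi(G)(\phi,\psi)=\tfrac12\phi^T(D^u\circ D^u)\psi+\Gamma_uG(\phi,\psi).\label{key2}
\end{gather}

Call nonzero vectors $\phi\in V_u$ and $\psi\in V_v$ \emph{separated} in either of two cases. The first is that $u=v$ and they are supported on disjoint sets of branches. The second is that $u\ne v$, $\phi$ vanishes on the branch at $u$ containing $v$, and $\psi$ vanishes on the branch at $v$ containing $u$.

\begin{lemma}\label{ann}
A symmetric form $K$ on $V$ lies in $\cG_T$ if and only if $K(\phi,\psi)=0$ for all separated pairs.
\end{lemma}

\begin{proof}
Separated vectors are supported in different branches at $u$, which gives necessity. Conversely, the condition implies that
$$K_{u,e}:=K(\mu_{u,e}-\mu_{u,f},\ \mu_{u,e}-\mu_{u,f'})$$
does not depend on the distinct edges $f,f'\ne e$ at $u$. Therefore $K=\sum_eK_{u,e}z_e^2$ on $V_u$. This settles the case of the star. We show by induction that the forms satisfying the condition make up a space whose dimension is at most the number of edges.

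Choose $u$ lying on exactly one inner edge $e=\{u,v\}$. Let $W\subset V_u$ consist of the vectors supported on $A_{v,e}$, and let $V'\subset V$ consist of those whose restriction to $A_{v,e}$ is a multiple of $\mu_{v,e}$. Then $V=V'\oplus W$. Replacing the branch $(v,e)$ by one edge of resistance $R_{v,e}$ gives a smaller tree. Its space $V$ is $V'$, and the spaces $V_{u'}$, $u'\ne u$, are unchanged.

It suffices to show that $K=0$ if $K$ vanishes on $V'\times V'$ and $K_{u,f}=0$ for the leaf edges $f$ at $u$. Evaluating on $\mu_{u,e}-\mu_{v,e}\in V_u\cap V'$ gives $K_{u,e}=0$, so $K$ vanishes on $V_u\times V_u$. Working outwards from $u$, one sees that $V$ is spanned by $V_u$ and by the vectors of $V_{u'}$, $u'\neq u$, which vanish on the branch containing $u$. The latter are separated from $W$. So $K(W,V)=0$, and $K=0$.
\end{proof}

For a flag $(u,e)$ with $e=\{u,v\}$ we write $s=x_{u,e}$ and $t=x_{v,e}$, with $t=0$ if $v$ is a leaf. Let $\alpha$ and $\beta$ be the resistances from $u$ and from $v$ to the ground after $e$ is removed, and let $\sigma_e=\alpha+r_e+\beta$. The series and parallel laws give $\alpha=\sigma_es$, $\beta=\sigma_et$, and
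\begin{equation}\label{st}
r_e=\sigma_e(1-s-t),\qquad\Gamma_u=\sigma_es(1-s),\qquad\Gamma_{uv}=\sigma_est.
\end{equation}
For a leaf edge, $L_{kk}=1/\sigma_k$.

Conversely, take positive numbers $x_{u,e}$ with sum $1$ at each inner vertex and with $s+t<1$ on inner edges. As $T$ is a tree, \eqref{st} determines $\Gamma_u$, $\sigma_e$, and $r_e$ up to a common factor. Induction from the leaves shows that this network has $R_{u,e}=\Gamma_u/x_{u,e}$. Hence $x$ and the ratios $y_k=1/(r_kb_k)$ are coordinates on the homothety classes of metrics of type $T$. We write $x_k$ for the flag variable of the leaf edge $k$, and define
\begin{align*}
N(s,t)&=(1-s-t)(\tfrac12+s+t)+3st,\\
Q_k(x,y)&=(4n_k+6-6x)y^2-2(n_k+2)y+\tfrac12+x,\\
E_{u,e}&=\frac{N(s,t)}{s(1-s)}\quad(e\text{ inner}),\qquad E_{u,k}=1+\frac{\frac12+4n_ky_k^2}{x_k}.
\end{align*}

\begin{proposition}\label{inv}
The condition $G\in\cG_T$ is preserved by \eqref{flow} in both time directions. For a metric of type $T$, the coefficients of $\Phi(G)\in\cG_T$ are $\Phi_e=r_e\sigma_eN(s,t)$, and
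\begin{equation}\label{treeflow}
-\frac{r_e'}{r_e}=\Gamma_uE_{u,e},\qquad \frac{y_k'}{y_k}=\frac{\Gamma_u}{x_k}\,Q_k(x_k,y_k),
\end{equation}
where $u$ is an inner end of the edge concerned.
\end{proposition}

\begin{proof}
By \eqref{key2} and Lemma \ref{ann}, $\Phi(G)\in\cG_T$ for metrics of type $T$. As $\Phi$ is rational, this holds for all positive definite $G\in\cG_T$. Also $\sum c_k\phi_k^2\in\cG_T$, which proves the first claim.

In the notation of the last proof, \eqref{key2} gives
$$\Phi_{u,e}=\tfrac12m_{u,e}+\Gamma_uR_{u,e},\qquad m_{u,e}:=\mu_{u,e}^T(D^u\circ D^u)\mu_{u,e}.$$
Let $e=\{u,v\}$ be inner. Then $\mu_{u,e}=\sum_f\pi_f\mu_{v,f}$, where $f$ runs over the other edges at $v$ and $\pi_f=\beta/R_{v,f}$. On $A_{u,e}$ we have $D^u=r_e+D^v$, and $\sum\pi_f^2R_{v,f}=\beta$. Hence
$$m_{u,e}=r_e^2+2r_e\beta+\sum\pi_f^2m_{v,f},\qquad \Phi_{u,e}=\Phi_e+\sum\pi_f^2\Phi_{v,f}.$$
It follows that
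$$\Phi_e=\tfrac12r_e^2+r_e\beta+\Gamma_u(r_e+\beta)-\Gamma_v\beta,$$
and for a leaf edge the same formula holds with $\beta=0$. By \eqref{st} the right side equals $\sigma_e^2(1-s-t)N(s,t)$. Substituting $1/r_k=x_k/\Gamma_u$ and $L_{kk}=(1-x_k)/r_k$ in \eqref{flow} and \eqref{Gflow} gives \eqref{treeflow}.
\end{proof}

\begin{lemma}\label{trans}
Let $G$ be of type $T$, and let $\phi\in V_u$, $\psi\in V_v$ be separated. Put $\zeta=G^u\phi$, $\eta=G^v\psi$, and $K=\zeta\eta^T+\eta\zeta^T$. The derivative of each $L_{kk}$ in the direction $K$ is zero, and
$$d\Phi_G(K)=\Lambda_{uv}K,\qquad\Lambda_{uv}=\Gamma_u+\Gamma_v+\Gamma_{uv}-\dist(u,v).$$
These forms $K$ span a complement of $\cG_T$. If $u,v$ are the ends of an inner edge $e$, then $\Lambda_{uv}=\Phi_e/r_e-\frac32r_e$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the supports of $\phi$ and $\psi$, which are also those of $\zeta$ and $\eta$. On $A'$ we have $\nu^u=(\Gamma_{uv}/\Gamma_v)\nu^v$. So $\nu^u\cdot\eta=0$ and $\eta=G^u\psi$. We use $\nu=\nu^u$ in \eqref{Gflow}.

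The variation of $L$ is $-H$, where $H=\phi\psi^T+\psi\phi^T$ has zero diagonal. For $k\in A$ and $l\in A'$,
$$G^u_{kl}=-\Gamma_u,\qquad L_{kl}=-\Gamma_{uv}\,\nu^u_k\nu^v_l/(\Gamma_u\Gamma_v).$$
Hence $G^u\circ K=-\Gamma_uK$, $H\circ G^u=-\Gamma_uH$, and $L\circ K=-\Gamma_{uv}H$.

Next, $G^u-G^v=g\one^T+\one g^T$ for some vector $g$, and on $A'$ we have $2g=\dist(u,v)-\Gamma_u+\Gamma_v$. So \eqref{key1}, applied at $v$, gives
$$(\Id-L\circ G^u)\eta=(\Gamma_u+\Gamma_v-\dist(u,v))\psi.$$
We now differentiate \eqref{Gflow}, using \eqref{key1} at $u$ and $G^uHG^u=K$. The first term contributes $-\Gamma_uK$. The two outer factors of the second term contribute $(3\Gamma_u+\Gamma_v-\dist(u,v))K$, and its middle factor contributes $(\Gamma_{uv}-\Gamma_u)K$. The sum is $\Lambda_{uv}K$.

Since $\tr(LKLK_1)=2K_1(\phi,\psi)$ for any form $K_1$, Lemma \ref{ann} shows that the forms $K$ span the orthogonal complement of $\cG_T$. The last assertion follows from \eqref{st}.
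\end{proof}

\section{\bf Einstein metrics of tree type and the linearization of the flow}\label{einstein}

\subsection{Properties of the Einstein metrics}

By \eqref{treeflow} and the connectedness of $T$, a metric of type $T$ is Einstein exactly when
\begin{equation}\label{ein}
Q_k(x_k,y_k)=0\ \text{ for all }k,\qquad E_{u,e}=E_u\ \text{ is independent of }e.
\end{equation}
In that case $2\Rc=\lambda\bar g$ with $\lambda=\Gamma_uE_u$. We shall write $E_{u,e}=1+f_{u,e}/(s(1-s))$, where
$$f_{u,e}=\tfrac12+(t-s)(\tfrac12-t)\quad(e\text{ inner}),\qquad f_{u,k}=(1-x_k)(\tfrac12+4n_ky_k^2).$$
For inner $e$ we have $f_{u,e}-\frac12(1-s)=t(\frac12+s-t)$. Thus
\begin{equation}\label{low}
E_{u,e}>1+\frac1{2x_{u,e}}\qquad\text{if $e$ is a leaf edge or $0<t\le\tfrac12$.}
\end{equation}

\begin{lemma}\label{leaf}
For $x\in[0,1]$ the equation $Q_k(x,y)=0$ has two roots, and they satisfy $0<y_k^-(x)<1/\sqrt6<\frac12\le y_k^+(x)$. Both are smooth with positive derivative. On either branch, $f(x)=(1-x)(\frac12+4n_ky_k^\pm(x)^2)$ satisfies $-(\log f)'\ge1/(5(1-x))$ for $x<1$.
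\end{lemma}

\begin{proof}
We drop the index $k$. The number $Q(x,1/\sqrt6)$ is negative and independent of $x$, while $Q(x,0)>0$. So there is one positive root on each side of $1/\sqrt6$. A quarter of the discriminant is $D=(n+1)^2-(4n+3)x+6x^2$, and implicit differentiation gives $dy/dx=|6y^2-1|/(2\sqrt D)$. Also $y^+(0)=\frac12$. It remains to show that
$$q:=\frac{8n(1-x)\,y\,dy/dx}{\frac12+4ny^2}\le\frac45.$$
On the lower branch use $\frac12+4ny^2\ge2\sqrt{2n}\,y$ and
$$D-4n(1-x)^2=(n-1)^2+x\big((4n-3)(1-x)+3x\big)\ge0.$$
These give $q\le(1-x)\sqrt{2n/D}\le1/\sqrt2$. On the upper branch, $Q=0$ and $y\ge\frac12$ give
$$q\sqrt D\le\frac{(1-x)(6y^2-1)}y=2(n+2)-4ny-\frac3{2y}\le6-4y-\frac3{2y}\le6-2\sqrt6.$$
Since $D\ge4-7x+6x^2\ge47/24$, we get $q<0.79$.
\end{proof}

To an Einstein metric of type $T$ we attach the set $I=\{k:y_k=y_k^+(x_k)\}$.

\begin{lemma}\label{half}
At an Einstein metric of type $T$ we have $x_{u,e}<\frac12$ for all inner edges $e$, and $E_u>1+\frac12\deg u$.
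\end{lemma}

\begin{proof}
Suppose that $s=x_{u,e}\ge\frac12$ for an inner edge $e$, and choose such a flag with $A_{u,e}$ as large as possible. We have $t<1-s\le\frac12$, and $N(s,\cdot)$ increases on $[0,\frac12]$. So $N(s,t)<N(s,1-s)=3s(1-s)$, that is, $E_u<3$. By the choice of the flag, \eqref{low} applies to all other flags at $u$, so their variables exceed $\frac14$. There are at least two of them, which contradicts $\sum_fx_{u,f}=1$. Hence \eqref{low} holds for all flags, and summing $x_{u,e}(E_u-1)>\frac12$ over $e$ gives the second claim.
\end{proof}

Put $\omega(x)=(1-2x)/(x(1-x))$. A \emph{tangent vector} is a family $\xi=(\xi_{u,e})$ with $\sum_e\xi_{u,e}=0$ for every $u$. The last step of the next proof is a variant of the concavity of the Bethe entropy on a simplex, for which see Vontobel \cite{Vo13}.

\begin{lemma}\label{mono}
Regard the $E_{u,e}$ as functions of $x$ by putting $y_k=y_k^+(x_k)$ for $k\in I$ and $y_k=y_k^-(x_k)$ otherwise. At an Einstein metric of type $T$ with set $I$, every tangent vector $\xi\neq0$ satisfies
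$$\mathcal Q(\xi):=-\sum_{(u,e)}E_u^{-1}\,\xi_{u,e}\,dE_{u,e}(\xi)>0.$$
\end{lemma}

\begin{proof}
Put $\gamma_u=1-1/E_u>0$. Then
$$-E_u^{-1}dE_{u,e}(\xi)=\gamma_u\big(\omega(s)\xi_{u,e}-df_{u,e}(\xi)/f_{u,e}\big).$$
On an inner edge $e=\{u,v\}$ we have $\gamma_u/f_{u,e}=\gamma_v/f_{v,e}=1/N(s,t)$. With $a=\xi_{u,e}$ and $b=\xi_{v,e}$, the two terms of $\mathcal Q$ that involve $df_{u,e}$ and $df_{v,e}$ add up to
$$\frac{(\frac12-t)a^2+(\frac12-s)b^2-(1-s-t)ab}{N}\ \ge\ \gamma_u\frac{s-t}{2f_{u,e}}a^2+\gamma_v\frac{t-s}{2f_{v,e}}b^2.$$
If $s<t$ then $f_{u,e}\ge\frac12$. So in all cases $(s-t)/(2f_{u,e})\ge s-\frac12$. With Lemma \ref{leaf} we obtain $\mathcal Q(\xi)\ge\sum_u\gamma_u\sum_ep_{u,e}\xi_{u,e}^2$, where
$$p_{u,e}=\omega(s)+s-\tfrac12\quad(e\text{ inner}),\qquad p_{u,k}=\omega(x_k)+\frac1{5(1-x_k)}.$$

Fix $u$ and drop it from the notation. The function $h(x)=x(\omega(x)+x-\frac12)$ is positive and decreasing on $(0,\frac12)$, and $p_e\ge h(x_e)/x_e$ whenever $x_e<\frac12$. If no $x_e$ exceeds $\frac12$, then all $p_e$ are positive. Otherwise one leaf edge $k$ has $x_k=1-z>\frac12$, and the other variables have sum $z$. By Cauchy--Schwarz,
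$$\sum_{e\ne k}p_e\xi_e^2\ge h(z)\sum_{e\ne k}\frac{\xi_e^2}{x_e}\ge\frac{h(z)}z\,\xi_k^2.$$
As $\omega(1-z)=-\omega(z)$, we have $p_k+h(z)/z=\frac1{5z}+z-\frac12>0$. So $\sum_ep_e\xi_e^2>0$ unless all $\xi_e$ vanish.
\end{proof}

\begin{proposition}\label{exist}
For each tree $T$ and each $I\subset\{1,\dots,m\}$ there is, up to scaling, exactly one Einstein metric $g_{T,I}$ of type $T$ with set $I$.
\end{proposition}

\begin{proof}
Regard $E=(E_{u,e})$ as a function of $x$, as in Lemma \ref{mono}. For small $\delta>0$ let $X$ be the compact convex set defined by $\sum_ex_{u,e}=1$, $x_{u,e}\ge\delta$, and $x_{u,e}\le\frac12$ for inner $e$. Let $\Pi$ be the nearest point projection to $X$, and consider the self-map $x\mapsto\Pi(x+E(x))$ of $X$. At a fixed point there are numbers $E_u$ such that $E_{u,e}\le E_u$ unless the upper constraint is active at $(u,e)$, and $E_{u,e}\ge E_u$ unless the lower one is.

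No constraint is active at a fixed point. Suppose first that $x_{u,e}=\frac12$ with $e$ inner. Then $E_u\le4N(\frac12,t)=2+4t(1-t)\le3$, and by \eqref{low} all other variables at $u$ exceed $\frac14$, which is impossible. Suppose next that $x_{u,e}=\delta$. Then $E_u>1/(2\delta)$. But some variable at $u$ is at least $1/m$, and that flag bounds $E_u$ from above independently of $\delta$. This is impossible for small $\delta$.

So the fixed points are the solutions of \eqref{ein} in the relative interior of $X$. Near one of them the map is $x\mapsto x+\pi E(x)$, where $\pi$ subtracts the mean at each vertex. By Lemma \ref{mono}, $-\pi\,dE$ has positive definite symmetric part for the inner product $\sum E_u^{-1}\xi_{u,e}^2$. Thus every fixed point is nondegenerate and has index $+1$. The indices add up to $1$, so there is exactly one. By Lemma \ref{half}, any given Einstein metric of type $T$ lies in $X$ once $\delta$ is small.
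\end{proof}

\subsection{Linearization of the ODEs}

We now consider the volume normalized backwards Ricci flow on the space of all connection type metrics of unit volume.

\begin{proposition}\label{index}
The stationary point $g_{T,I}$ is hyperbolic. Its stable manifold has dimension $2m-1+i(T)-|I|$, and near $g_{T,I}$ it consists of metrics of type $T$.
\end{proposition}

\begin{proof}
We first work among the metrics of type $T$, in the coordinates $(x,y)$. On tangent vectors define
$$J(\xi,\xi)=\sum_{(u,e)}\omega(x_{u,e})\xi_{u,e}^2+\sum_{e=\{u,v\}}\frac{(\xi_{u,e}+\xi_{v,e})^2}{1-s-t},$$
where $\xi_{v,e}=0$ if $v$ is a leaf. A leaf edge contributes $\xi_k^2/x_k$ in total. So $J$ is positive definite at $g_{T,I}$, by Lemma \ref{half}. By \eqref{st},
$$-\frac{r_e'}{r_e}=-\frac{\Gamma_u'}{\Gamma_u}+\omega(s)s'+\frac{s'+t'}{1-s-t}.$$
Multiply by $\xi_{u,e}$ and sum over the flags. The terms $\Gamma_u'/\Gamma_u$ drop out, and \eqref{treeflow} becomes
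$$J(\xi,x')=\sum_{(u,e)}\Gamma_uE_{u,e}\,\xi_{u,e}\qquad\text{for all tangent vectors }\xi.$$

Let $(\xi,\upsilon)$ solve the linearization of the system for $(x,y)$ at $g_{T,I}$. Let $d_k>0$ be the derivative of the relevant branch $y_k^\pm$ at $x_k$, and put $\eta_k=\upsilon_k-d_k\xi_k$. Since $\partial_xQ_k=1-6y_k^2=-d_k\,\partial_yQ_k$ and $\Gamma_u=\lambda/E_u$, we find
$$J(\xi,\xi')=-\lambda\mathcal Q(\xi)+\sum_k\frac{8n_k\Gamma_uy_k}{x_k}\xi_k\eta_k,\qquad \upsilon_k'=-\frac{\Gamma_uy_k(1-6y_k^2)}{x_kd_k}\,\eta_k,$$
where $u$ is the neighbour of the leaf $k$. Therefore the quadratic form
$$\mathcal J=J(\xi,\xi)+\sum_k\frac{8n_k}{1-6y_k^2}\,\upsilon_k^2$$
satisfies
$$\tfrac12\mathcal J'=-\lambda\mathcal Q(\xi)-\sum_k\frac{8n_k\Gamma_uy_k}{x_kd_k}\,\eta_k^2.$$
The right side is negative definite by Lemma \ref{mono}. By the inertia theorem \cite{OS62}, the linearization has no imaginary eigenvalue, and the dimension of its stable subspace is the number of positive squares of $\mathcal J$. There are $m+i(T)-1$ of these from $J$, and $m-|I|$ from the $\upsilon_k$.

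By Lemma \ref{trans}, the remaining directions are spanned by eigenvectors with eigenvalues $\lambda-\Lambda_{uv}$. We claim that these are positive. If $u=v$, a separated pair requires $\deg u\ge4$. Then $E_u>3$ by Lemma \ref{half}, and $\Lambda_{uu}=3\Gamma_u<\lambda$. If $u\ne v$, let $e=\{u,v_1\}$ be the first edge of the path from $u$ to $v$. We have $\Gamma_v\le\Gamma_{v_1}+\dist(v_1,v)$, and $\Gamma_{uv}\le\Gamma_{uv_1}$ by the maximum principle. Hence $\Lambda_{uv}\le\Lambda_{uv_1}=\lambda-\frac32r_e<\lambda$.

So the stable manifold has the same dimension as that of the flow restricted to type $T$, and the two agree near $g_{T,I}$.
\end{proof}

\section{\bf Ancient solutions on the bundles $\bar P$}\label{ancient}

\subsection{Limiting behavior and curvature properties}

Let $\bar g(\tau)$ be an ancient solution of \eqref{flow}, translated so that its domain contains $[0,\infty)$. If $B(U,U)=1$, the Killing field $X=U\otimes\ee_k$ on $F$ has constant length. Bochner's formula and restriction to an orbit of the $k$-th factor $\SO(3)$ give
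\begin{equation}\label{boch}
\Rc_L(\ee_k,\ee_k)=|\nabla X|^2\ge\tfrac14.
\end{equation}

\begin{lemma}\label{base}
At all times $L_{kk}\le b_k/2$, and hence $2n_k+1\le b_k'\le2n_k+4$.
\end{lemma}

\begin{proof}
By \eqref{flow} and \eqref{boch}, $z=L_{kk}/b_k$ satisfies
$$b_kz'\ge(2z-1)\big((2n_k+3)z-\tfrac12\big).$$
Since $b_k'\le2n_k+4$, we have $\int^\infty d\tau/b_k=\infty$. So if $z>\frac12$ at some time, then $z$ blows up at a finite value of $\tau$.
\end{proof}

\begin{proof}[Proof of part {\rm(i)} of the Main Theorem]
Let $\bar n=\dim\bar P$. The scalar curvature $S$ is constant in space, and $S'=-2|\Rc|^2\le-2S^2/\bar n$. As the solution is ancient, $0\le S\le\bar n/(2\tau)$ for $\tau>0$. Hence $\int_\tau^{2\tau}|\Rc|^2\le\bar n/(4\tau)$, and there are $\tau_j\to\infty$ at which $\tau_j|\Rc|$ is bounded.

Write $\tau_j^{-1}\bar g(\tau_j)=(L^j,b^j)$. By Lemma \ref{base} we may assume that $L^j\to L^\infty$ and $b^j_k\to b_k^\infty>0$. By \eqref{flow} the fibre metrics $L^j$ have bounded Ricci curvature. The Gap Theorem \cite[Theorem 4]{BLS19} states that $|\Rm|\le C|\Rc|$ on every homogeneous space, with $C$ depending only on the dimension. So the $L^j$ have bounded sectional curvature.

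We claim that $\ker L^\infty=\R\one$. By \eqref{boch}, each fixed Killing field in $\so(3)\otimes\R^m$ has bounded covariant derivative. So if the lengths of two such fields at the base point tend to $0$, so does the length of their bracket. This means that $\ker L^\infty$ is a subalgebra of $\R^m$. If it is larger than $\R\one$, it contains some $\one_A\ne0,\one$. Consider the orbit through the base point of the group generated by $\so(3)\otimes\operatorname{span}(\one,\one_A)$. It has constant curvature $1/(8L^j(\one_A,\one_A))$, which tends to $\infty$. Its second fundamental form is a $\Delta\SO(3)$-equivariant map from $S^2\so(3)$ to a sum of adjoint representations, and so it vanishes. This contradicts the curvature bound and proves the claim.

Thus the volume normalized backwards flow has an accumulation point. Its time variable tends to infinity, because $\operatorname{Vol}^{2/\bar n}\le C\tau$ for large $\tau$. It is a gradient flow of the real analytic function $S$ on a finite dimensional analytic Riemannian manifold. By the theorem of {\L}ojasiewicz \cite{Lo84}, a trajectory of such a flow which has an accumulation point converges to a critical point. Here the limit is an Einstein metric, and its Einstein constant is positive by Lemma \ref{base}. Since $(\operatorname{Vol}^{2/\bar n})'=\frac2{\bar n}S\operatorname{Vol}^{2/\bar n}$ has a positive limit, $\tau^{-1}\bar g(\tau)$ converges as well. In particular the solution is of type I.

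For $\tau\ge1$ the metrics $\tau^{-1}\bar g(\tau)$ lie in a compact family of metrics with positive scalar curvature. So a bound $|\Rm|\le r^{-2}$ forces $r^2\le C\tau$, and volume ratios at these scales are bounded below. For $\tau\le1$ we have $S\ge S(1)>0$. Only bounded scales occur there, and Perelman's no local collapsing theorem \cite[\S4]{Pe02} applies.
\end{proof}

\subsection{Ancient solutions of tree type}

\begin{lemma}\label{sign}
Suppose that an ancient solution has $G\in\cG_T$ at one time, and hence at all times. Then the leaf coefficients $r_k$ are always positive, and each inner coefficient $r_e$ vanishes either identically or never.
\end{lemma}

\begin{proof}
For metrics of type $T$ we have $\Phi_k=r_k^2(\frac12+x_k)$ and $x_k=1-r_kL_{kk}$. By analyticity, the equation
$$-r_k'=r_k^2(\tfrac32-r_kL_{kk})+c_k$$
holds for all positive definite $G\in\cG_T$. If $r_k\le0$ at some time, then from that time on $r_k'<-\frac32r_k^2$, and $r_k\to-\infty$ at a finite value of $\tau$. For an inner edge, $r_e=0$ means that $G$ lies in the space of the tree with $e$ contracted. This condition is preserved, by Proposition \ref{inv}.
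\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of the Main Theorem]
The Einstein metrics are given by Proposition \ref{exist}. Each nonconstant trajectory in the stable manifold of $g_{T,I}$ gives an ancient solution, unique up to time translation and parabolic rescaling. Indeed, $S>0$ near $g_{T,I}$, so the volume of the unnormalized solution increases and $\tau\to\infty$. Conversely, every non-Einstein ancient solution of connection type with limit $g_{T,I}$ arises in this way. By Proposition \ref{index} these trajectories form a sphere of dimension $2m-2+i(T)-|I|$.

These solutions are of type $T$ for large $\tau$, and hence for all $\tau$ by Lemma \ref{sign}. By \eqref{treeflow} all $r_e'$ are negative, so $L'$ is positive definite on $\R^m/\R\one$. By Lemma \ref{base} all $b_k'$ are positive. So $2\Rc=\bar g'$ is positive definite.

Finally, let an ancient solution be of type $T$ at one time. By Lemma \ref{sign} it is of type $T$ at all times, so its limit has $G\in\cG_T$ with all $r_e\ge0$. The limit is Einstein and so generates an ancient solution. By Lemma \ref{sign} its leaf coefficients are positive. It is therefore a multiple of $g_{T',I}$ for some $I$ and some contraction $T'$ of $T$. By what we have just proved, the solution is of type $T'$, and so $T'=T$.
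\end{proof}

\subsection{The cases $m\le4$}

For $m=2$ there are exactly two Einstein metrics of connection type up to scaling. For the normalized backwards flow one is a sink and the other a saddle \cite[Lemma 2.4, Proposition 2.6]{LW16}. The solutions of \cite{LW16} are the trajectories in their stable manifolds. By part (i) there are no others. Their Ricci curvature is positive by \eqref{flow}, \eqref{boch}, and Lemma \ref{base}.

For $m=3$ every form on $V$ lies in the space $\cG_T$ of the star, and Lemma \ref{sign} gives the result.

Now let $m=4$. Besides the star there are three trees $T_j$, $1\le j\le3$, where the inner edge $e$ of $T_j$ separates $\{j,4\}$ from the other leaves. For a form $K$ on $V$, let $\theta_j(K)$ be its value on $2(\ee_j+\ee_4)-\one$. Then $\cG_{T_1}$ is the hyperplane $\theta_2=\theta_3$, on which $\theta_1-\theta_2=4r_e$, and similarly for $T_2$ and $T_3$. Consider the $3\times3$ determinants
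$$\mathcal W=\det\big(1,\ \theta_j(G),\ \theta_j(\Phi(G))\big),\qquad\mathcal V=\det\big(1,\ \theta_j(G),\ \theta_j(G)^2\big).$$

\begin{lemma}\label{wron}
We have $\mathcal W=\frac38\mathcal V$.
\end{lemma}

\begin{proof}
By \eqref{Gflow}, $(\det G)\mathcal W$ is a homogeneous polynomial of degree $6$ in $G$. It vanishes on the three hyperplanes $\cG_{T_j}$, so $(\det G)\mathcal W=\mathcal VP$ for a cubic $P$. A permutation of the leaves multiplies $\mathcal W$ and $\mathcal V$ by the same sign, so $P$ is invariant.

At a metric of type $T_1$, differentiate in the direction of the form $K$ of Lemma \ref{trans}, where $u,v$ are the ends of $e$. Put $\delta=\theta_3(K)-\theta_2(K)$, which is nonzero. Then
$$d\mathcal V(K)=16r_e^2\delta,\qquad d\mathcal W(K)=4(\Phi_e-r_e\Lambda_{uv})\delta=6r_e^2\delta.$$
So the invariant cubic $P-\frac38\det G$ vanishes on $\cG_{T_1}$, and by symmetry on all three hyperplanes. It is thus a constant multiple of $\mathcal V$. As $\mathcal V$ is not invariant, the constant is zero.
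\end{proof}

\begin{proof}[Proof of part {\rm(iii)} for $m=4$]
By parts (i) and (ii) it suffices to show that every Einstein metric of connection type is of tree type. If $2\Rc=\lambda\bar g$, then $\theta_j(\Phi(G))=\lambda\theta_j(G)-\sum c_k$, and so $\mathcal W=0$. By Lemma \ref{wron}, $G\in\cG_{T_j}$ for some $j$, say $j=1$. The leaf coefficients are positive by Lemma \ref{sign}. If $r_e=0$, the metric is of star type.

Suppose that $r_e\ne0$. Put $\alpha=r_1r_4/(r_1+r_4)$ and $\beta=r_2r_3/(r_2+r_3)$. The number $\sigma=\alpha+r_e+\beta$ is the value of $G$ on a nonzero vector, so it is positive. Put $s=\alpha/\sigma$ and $t=\beta/\sigma$. By analyticity the formulas of Proposition \ref{inv} remain valid, and give
$$\lambda=\sigma N(s,t),\qquad\lambda>\tfrac12r_k+\sigma s(1-s)\quad(k=1,4).$$
Since $\max(r_1,r_4)\ge2\alpha$, we get $N(s,t)>s(2-s)$. In the same way $N(s,t)>t(2-t)$. The sum of these inequalities is $1-s-t>(s-t)^2$. Hence $r_e>0$.
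\end{proof}

\section{\bf Examples which are not of tree type}\label{cyclic}

Let $m$ be an odd prime, index the factors by $\Z_m$, and assume that all $n_k$ equal $n$. We look for circulant solutions, with all $b_k$ equal and $L_{kl}=-w(k-l)$ for $k\ne l$, where $w$ is even and $w(0)=0$. The eigenvalues of $L$ are
$$\ell_p=\sum_jw(j)\big(1-\cos(2\pi pj/m)\big),\qquad p\in\Z_m.$$
Let $\cK$ be the simplex of those $L$ with $w\ge0$ and $\sum w(j)=1$. On $\cK$ we have $0<\ell_p\le2$ for $p\ne0$, $\sum\ell_p=m$, and
\begin{equation}\label{sub}
\sqrt{\ell_{p+q}}\le\sqrt{\ell_p}+\sqrt{\ell_q},\qquad|\ell_{p+q}+\ell_{p-q}-2\ell_p|\le2\ell_q.
\end{equation}

Let $L_*$ be the point of $\cK$ where $w$ is constant off $0$. It is the only point of tree type. Indeed, the tree of a circulant metric is $\Z_m$-invariant, and an inner edge would have $m>m-3$ distinct translates.

By \eqref{Gflow} with $\nu=\one/m$, the eigenvalues of $2\Rc_L$ relative to $L$ are
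\begin{equation}\label{rho}
\rho_p=\frac2{m\ell_p}+\frac1{2m\ell_p}\sum_{q\ne0,p}H(p,q),\qquad H(p,q)=\frac{\ell_p^2-(\ell_q-\ell_{p-q})^2}{\ell_q\ell_{p-q}}.
\end{equation}
Means and variances will be taken over $p\ne0$, and a bar denotes the mean. Let $\mathcal D$ be the geometric mean of the $\ell_p$, $p\neq0$. Since $\mathcal D$ is concave and $\prod_{p\ne0}(2-2\cos(2\pi p/m))=m^2$, we have $\mathcal D\ge\frac12$ on $\cK$. Define
$$\cF=\tfrac12\bar\rho\,\mathcal D=\frac{S_F\mathcal D}{3(m-1)},\qquad\chi=\frac1m\sum_{p\in\Z_m}(\ell_p-1)^2=\sum_jw(j)^2.$$
The function $\cF$ is scale invariant. We have $\cF(L_*)=\frac14+\frac1{2m}$ and $\chi(L_*)=\frac1{m-1}$.

The plan is to find a point far from $L_*$ at which $\cF$ is almost as large as at $L_*$, and to show that the flow cannot carry it to $L_*$.

\begin{lemma}\label{start}
Given $\varepsilon>0$, for all large $m$ there is $L_0\in\cK$ with $\chi(L_0)\ge\frac14$ and $\cF(L_0)\ge\frac14-\varepsilon$.
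\end{lemma}

\begin{proof}
Let $R_j$ be the value of $G$ on $\ee_j-\ee_0$, and take $\nu=\one/m$. Substituting $G^\nu_{kl}=G^\nu_{00}-\frac12R_{k-l}$ in \eqref{scal} gives $S_F=\frac32G^\nu_{00}+\frac{3m}{16}\sum_jw(j)R_j^2$. Hence
$$\cF\ge\frac{\mathcal D}8\sum_{1\le j<m/2}w(j)R_j^2.$$
Fix $\delta\in(0,1)$ and an integer $j_0$. Put $w(\pm1)=1$ and $w(\pm j)=\delta j^{-3}$ for $2\le j\le j_0$, and let $w=0$ elsewhere. Then $\mathcal D\ge1$. For $j\le j_0$ let $\zeta$ rise with slope $1$ on $[0,j]$ and fall linearly on the rest of the cycle. As $m\to\infty$,
$$L(\zeta,\zeta)\le j\sum_{i=1}^{j_0}w(i)\,i\min(i,j)+o(1)\le j(1+\delta+\delta\log j)+o(1).$$
Since $R_j\ge j^2/L(\zeta,\zeta)$, we obtain
$$\liminf_{m\to\infty}8\cF\ge\frac1{(1+\delta)^2}+\sum_{j=2}^{j_0}\frac{\delta}{j(1+\delta+\delta\log j)^2}.$$
The infinite series is at least $1/(1+\delta+\delta\log2)$. So the right side exceeds $2-8\varepsilon$ if we take $\delta$ small and then $j_0$ large. After scaling $L$ into $\cK$ we have $\chi\ge2/(2+2\sum_{j\ge2}j^{-3})^2>\frac14$.
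\end{proof}

\begin{lemma}\label{band}
There are absolute constants $\chi_0\in(0,\frac18)$ and $c_0>0$ with the following property. If $m\ge2/\chi_0$, $L\in\cK$, $\chi_0\le\chi(L)\le2\chi_0$, and $c\ge0$, then the variance of $\rho_p+c\ell_p$ is at least $c_0$.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Note that $\chi\ge1/m$, and that at most $2m\chi$ of the $\ell_q$ are less than $\frac14$. Let $Z=\{p:\ell_p<\frac1{16}\}$. We first show that
\begin{equation}\label{approx}
\rho_p=\tfrac12\ell_p+O(\chi)\qquad\text{for }p\notin Z.
\end{equation}
Suppose that $q\ne0$ and $\ell_q<\frac1{64}$. By \eqref{sub}, $\ell_{p\pm q}\ge\frac1{64}$, and $d=\ell_{p-q}-\ell_p$ satisfies $d^2=O(\ell_q)$. So
$$H(p,q)=\frac1{\ell_q}\Big(-2d+\frac{d^2}{\ell_{p-q}}\Big)+O(1)=-\frac{2d}{\ell_q}+O(1).$$
The second inequality in \eqref{sub} now gives $H(p,q)+H(p,-q)=O(1)$. These $q$ therefore contribute $O(m\chi)$ to the sum in \eqref{rho}. By symmetry, so do those with $\ell_{p-q}<\frac1{64}$. For all other $q$, Taylor's formula gives
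$$H(p,q)=\ell_p^2(3-\ell_q-\ell_{p-q})+O\big((\ell_q-1)^2+(\ell_{p-q}-1)^2\big).$$
Since $\sum_q(\ell_q-1)=0$, these terms add up to $m\ell_p^2+O(m\chi)$. This proves \eqref{approx}.

By \eqref{sub}, $\ell_p<\frac14$ on $Z+Z$, so $Z+Z\ne\Z_m$. As $m$ is prime, the Cauchy--Davenport theorem gives $|Z+Z|\ge2|Z|-1$. Hence $Y=\sum_{p\notin Z}(\ell_p-1)^2$ is at least $\frac9{16}(|Z|-1)$, and
$$m\chi\le|Z|+Y\le1+\tfrac{25}9Y.$$
Since $m\chi\ge2$, this gives $Y\ge m\chi/6$. Moreover $\sum_{p\notin Z}(\ell_p-1)=O(m\chi)$. So for every constant $a$,
$$\frac1m\sum_{p\notin Z}(\ell_p-a)^2\ge\frac\chi6-O(\chi^2).$$
If $\chi_0$ is small, \eqref{approx} shows that the standard deviation of $\rho_p+c\ell_p$ is at least $\frac15\sqrt\chi-O(\chi)\ge\frac1{10}\sqrt{\chi_0}$.
\end{proof}

\begin{lemma}\label{cone}
If $L\in\cK$ and $L_{kl}=0$, then $\Rc_L(\ee_k,\ee_l)\ge0$.
\end{lemma}

\begin{proof}
Here $k\ne l$. Take $\nu=\ee_l$ and evaluate \eqref{ric} on $\ee_k$ and $\ee_l-\one$, which lie in $\nu^\perp$. The matrix $\Id-L\circ G^\nu$ annihilates $\ee_l-\one$. If $\zeta_j$ is the $j$-th column of $G^\nu$, then $\zeta_l=0$, and we get
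$$4\Rc_L(\ee_k,\ee_l)=-\sum_{j\ne l}w(j-l)\,(L\zeta_j^2)_k.$$
Only indices $j\ne k$ contribute, and for these $(L\zeta_j)_k=0$. Hence
$$-(L\zeta_j^2)_k=\sum_iw(k-i)\big(\zeta_j(i)-\zeta_j(k)\big)^2\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of part {\rm(iv)} of the Main Theorem]
Fix $m$ and work on a neighbourhood of the compact set $\cK\cap\{\cF\ge\frac18\}$. Put $z=1/b_k$ and $c=4nz^2$. By \eqref{flow}, twice the Ricci tensor of $\bar P$ has the eigenvalues $\tilde\rho_p=\rho_p+c\ell_p$ along the fibre and $2(n+2)z-6z^2$ along the base. For large $n$ let $z=z(L)$ be the smaller root of the quadratic equation
$$2(n+2)z-6z^2=\bar\rho+4nz^2\bar\ell,$$
and call the common value $\lambda$. Then $(n+2)z\to\bar\rho/2$ and $c\to0$ uniformly as $n\to\infty$. The resulting metric on $\bar P$ is Einstein if and only if $\tilde\rho_p$ is independent of $p$.

Its scalar curvature is $S=\bar n\lambda/2$. Up to a constant factor, the function $(S\operatorname{Vol}^{2/\bar n})^{\bar n/(3m-3)}$ equals
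$$\cF_n=(n+2)z\,\mathcal D\,\Big(1-\frac{3z}{n+2}\Big)^{\bar n/(3m-3)},$$
and $\cF_n\to\cF$ uniformly. By the first variation formula for $S$, the differential $d\log\cF_n$ is the mean of $-\lambda^{-1}(\tilde\rho_p-\lambda)\,d\log\ell_p$. Consider the flow
$$\dot\ell_p=-(\tilde\rho_p-\lambda_*)\ell_p,\qquad\lambda_*=\frac1m\sum_{p\ne0}\tilde\rho_p\ell_p,$$
that is, $\dot L=-2\Rc_L-cL^2+\lambda_*L$. It preserves the condition $\sum w(j)=1$. If $L\in\cK$ and $L_{kl}=0$, then $(L^2)_{kl}\ge0$, so $\dot w(k-l)\ge0$ by Lemma \ref{cone}. Thus the flow preserves $\cK$. If $v$ denotes the variance of $\tilde\rho_p$, then
\begin{equation}\label{diss}
(\log\cF_n)^{\displaystyle\cdot}=v/\lambda,\qquad|\dot\chi|\le C\sqrt v,
\end{equation}
with an absolute constant $C$.

Start the flow at the point $L_0$ of Lemma \ref{start}, with $\varepsilon<\frac1{20}$. For large $n$ the monotonicity of $\cF_n$ keeps the trajectory in $\{\cF>\frac18\}$. So it exists for all time, and by \eqref{diss} all its limit points give Einstein metrics. We show that one of them differs from $L_*$.

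Otherwise the trajectory converges to $L_*$, and $\cF_n\le\cF_n(L_*)$ along it. For large $n$ this gives $\cF\le\frac12$, hence $\bar\rho\le2$ and $\lambda\le3$. If $m\ge2/\chi_0$, the function $\chi$ must cross the interval $[\chi_0,2\chi_0]$. While it lies there, Lemma \ref{band} and \eqref{diss} give $(\log\cF_n)^{\displaystyle\cdot}\ge\sqrt{c_0}\,|\dot\chi|/(3C)$. Therefore
$$\log\cF_n(L_*)-\log\cF_n(L_0)\ge\frac{\sqrt{c_0}\,\chi_0}{3C},$$
and the right side is an absolute positive constant. On the other hand, $\cF(L_*)=\frac14+\frac1{2m}$ and $\cF(L_0)\ge\frac14-\varepsilon$. This is a contradiction if we choose $\varepsilon$ small, then $m$ large, and then $n$ large. So some $L\in\cK\setminus\{L_*\}$ gives an Einstein metric on $\bar P$, and this metric is not of tree type.
\end{proof}

\begin{thebibliography}{BKN12}

\bibitem[BKN12]{BKN12} I. Bakas, S. Kong, and L. Ni, \emph{Ancient solutions of Ricci flow on spheres and generalized Hopf fibrations}, J. Reine Angew. Math. \textbf{663} (2012), 209--248.

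\bibitem[Be87]{Be87} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem[BLS19]{BLS19} C. B\"ohm, R. Lafuente, and M. Simon, \emph{Optimal curvature estimates for homogeneous Ricci flows}, Int. Math. Res. Not. (2019); arXiv:1604.02625.

\bibitem[Bu71]{Bu71} P. Buneman, \emph{The recovery of trees from measures of dissimilarity}, in Mathematics in the Archaeological and Historical Sciences, Edinburgh Univ. Press, 1971, 387--395.

\bibitem[CNN17]{CNN17} Z. Chen, Yu. G. Nikonorov, and Yu. V. Nikonorova, \emph{Invariant Einstein metrics on Ledger--Obata spaces}, Differential Geom. Appl. \textbf{50} (2017); arXiv:1605.04747.

\bibitem[GL23]{GL23} V. Guti\'errez and J. Lauret, \emph{Stability of standard Einstein metrics on homogeneous spaces of non-simple Lie groups}, arXiv:2301.04681.

\bibitem[LaW24]{LaW24} J. Lauret and C. Will, \emph{Ricci curvature and Einstein metrics on aligned homogeneous spaces}, arXiv:2410.13058.

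\bibitem[Li26]{Li26} Y. Li, \emph{Parametrization of ancient Ricci flows with smooth compact tangent shrinkers}, arXiv:2610.30939.

\bibitem[Lo84]{Lo84} S. {\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984, 115--117.

\bibitem[LW16]{LW16} P. Lu and Y. K. Wang, \emph{Ancient solutions on bundles with non-abelian structural group}, arXiv:1610.07706.

\bibitem[OS62]{OS62} A. Ostrowski and H. Schneider, \emph{Some theorems on the inertia of general matrices}, J. Math. Anal. Appl. \textbf{4} (1962), 72--84.

\bibitem[Pe02]{Pe02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Vo13]{Vo13} P. O. Vontobel, \emph{The Bethe permanent of a nonnegative matrix}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1866--1901.

\bibitem[Wa92]{Wa92} M. Wang, \emph{Einstein metrics and quaternionic K\"ahler manifolds}, Math. Z. \textbf{210} (1992), 305--325.

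\end{thebibliography}
\end{document}
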